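\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}
\def\P{{\bf P}}\def\E{{\bf E}}\def\Q{{\bf Q}}\def\1{{\bf 1}}
\def\A{{\mathcal A}}\def\G{{\mathcal G}}\def\C{{\mathcal C}}
\def\F{{\mathcal F}}\def\D{{\mathcal D}}\def\cN{{\mathcal N}}
\def\eps{\varepsilon}

\title{\bf The branching random walk seen from its tip,\\
beyond the classical moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madaule proved that a non-lattice branching random walk in the boundary case, seen from its tip, converges to a decorated Poisson point process, assuming a finite variance and two $L\log L$ conditions. We prove this convergence in two larger settings. The first requires one logarithmic moment, with no variance and no regularity of tails, and comes with an explicit decoration. The second requires a finite Laplace transform near the critical parameter, with no $L\log L$ condition. In the boundary case with no moment condition at all, we show that the extremal process is tight and that the randomly centered minimum has a Gumbel limit. In that generality the process seen from the tip need not converge, even if the variance is finite.
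\end{abstract}

\section{Introduction}
Let $\mathcal L$ be a point process on $\R$, possibly with infinitely many atoms. The associated branching random walk starts with one particle at $0$. Each particle is replaced in the next generation by children whose displacements form an independent copy of $\mathcal L$. We denote by $|u|$ the generation of a particle $u$, by $V(u)$ its position, and by $u_j$ its ancestor in generation $j$. Let $M_n:=\min_{|u|=n}V(u)$. Our standing assumptions are
\begin{gather}
\E\sum_{|u|=1}e^{-V(u)}=1,\qquad \E\sum_{|u|=1}V(u)e^{-V(u)}=0\quad\text{(absolutely convergent)},\label{bc}\\
\text{no set $a+b\Z$ almost surely contains all the atoms of $\mathcal L$.}\label{nl}
\end{gather}
They imply that the extinction probability $q$ is less than $1$. We write $\P^*$ for $\P$ conditioned on survival.

Tightness of the centered minimum was obtained under various integrability hypotheses by Addario-Berry and Reed \cite{AR} and by Bramson and Zeitouni \cite{BZ}. Put $X:=\sum_{|u|=1}e^{-V(u)}$ and $\widetilde X:=\sum_{|u|=1}V(u)_+e^{-V(u)}$. A\"id\'ekon \cite{Aid} showed that $M_n-\frac32\log n$ converges in law when
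\begin{equation}\label{classical}
\E\sum_{|u|=1}V(u)^2e^{-V(u)}<\infty,\qquad \E[X\log_+^2X]<\infty,\qquad \E[\widetilde X\log_+\widetilde X]<\infty .
\end{equation}
Under the same conditions, Madaule \cite{Mad} proved that the whole extremal process converges to a decorated Poisson point process, shifted by the logarithm of the limit of the derivative martingale. This had been predicted in \cite{BD} and was known for branching Brownian motion \cite{ABBS,ABK}. Mallein \cite{Mal} added the genealogy to the convergence.

Much less is known outside \eqref{classical}. When the variance is finite and one of the other two conditions fails, the derivative martingale tends to zero \cite{Chen}. For stable tails, the order of $M_n$ is studied in \cite{LZ}, and a substitute for the derivative martingale in \cite{BM}. To our knowledge, no limit law for the minimum or for the extremal process has been proved in either situation. This paper asks how much of Madaule's theorem follows from \eqref{bc} and \eqref{nl}.

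Let $(S_n)$ be the centered random walk with $\E f(S_1)=\E\sum_{|u|=1}e^{-V(u)}f(V(u))$. Let $\tau:=\inf\{j\ge1:S_j<0\}$, let $0=H_0<H_1<\cdots$ be the absolute values of the strict descending ladder heights, and set
\[
R(y):=\sum_{i\ge0}\P(H_i\le y),\qquad \widehat R(y):=\sum_{j\ge0}\P(S_j\le y,\ \tau>j).
\]
By duality, $\widehat R$ is the renewal function of the weak ascending ladder heights. Both functions are subadditive on $[0,\infty)$, hence $O(1+y)$. For $|u|=1$ put $X_u:=X-e^{-V(u)}$. We consider two alternative hypotheses:
\begin{gather}
\E\sum_{|u|=1}e^{-V(u)}R(\log_+X_u)\,\widehat R(\log_+X_u)<\infty,\tag{H1}\\
\E\sum_{|u|=1}e^{-\theta V(u)}<\infty\quad\text{for all $\theta$ in a neighbourhood of $1$.}\tag{H2}
\end{gather}
The condition $\E[X\log_+^2X]<\infty$ alone implies (H1).

Let $m_n$ be a median of $M_n$ under $\P^*$, and let $F_n(x):=\P(x+M_n\le0)$. Fix integers $k_n$ tending to infinity slowly enough that \eqref{kn} below holds, and define
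\[
\zeta_n:=\sum_{|u|=k_n}F_{n-k_n}(V(u)-m_n),\qquad
\mu_n:=\sum_{|u|=n}\delta_{V(u)-m_n+\log\zeta_n},\qquad
\mu_n':=\sum_{|u|=n}\delta_{V(u)-M_n}.
\]
The variable $\zeta_n$ takes the place of the derivative martingale. We shall also use
\[
Z_\infty:=\lim_{n\to\infty}\sum_{|u|=n}R(V(u))e^{-V(u)},
\]
which exists and is finite almost surely (Lemma \ref{A3}). When the variance is finite, it is a constant multiple of the limit of the derivative martingale.

\begin{theorem}\label{main}
Assume \eqref{bc}, \eqref{nl}, and either {\rm(H1)} or {\rm(H2)}.

(i) There is a point process $\D$ on $[0,\infty)$, with an atom at $0$, such that under $\P^*$
\[
\mu_n\ \longrightarrow\ \mu_\infty:=\sum_i\sum_{d\in\D_i}\delta_{x_i+d}
\]
in law for the vague topology. Here $(x_i)$ is a Poisson process of intensity $e^xdx$ and the $\D_i$ are independent copies of $\D$. The convergence holds jointly with any fixed random variable defined from the branching random walk, and $\mu_\infty$ is independent of that variable. Under {\rm(H1)}, the law of $\D$ is given by \eqref{deco}.

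(ii) If {\rm(H2)} holds, or if $\P(Z_\infty>0)>0$, then $\zeta_n$ converges in probability to a finite variable $Z$, positive on survival. Thus $\sum_{|u|=n}\delta_{V(u)-m_n}$ converges to $\mu_\infty$ translated by the independent amount $-\log Z$. In the second case $Z$ is a constant multiple of $Z_\infty$. The last two conditions in \eqref{classical} imply that we are in this case.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{bc}, \eqref{nl}, and either {\rm(H1)} or {\rm(H2)}. Under $\P^*$, $\mu'_n$ converges in law to $\sum_i\sum_{d\in\D_i}\delta_{x_i'+d}$. Here $(x_i')$ consists of $0$ and, given a standard exponential variable $\mathbf e$, of a Poisson process of intensity $\mathbf e\,e^xdx$ on $(0,\infty)$.
\end{corollary}

\paragraph{Remark.} Under \eqref{classical}, $m_n-\frac32\log n$ converges by \cite{Aid}, and we recover the theorem of \cite{Mad}. Suppose next that a particle has $N$ children with i.i.d.\ displacements independent of $N$. By Jensen's inequality, (H1) holds for every displacement law compatible with \eqref{bc} as soon as $\E[N\log_+^2N]<\infty$. For Gaussian displacements, (H2) covers every $N$ with $1<\E N<\infty$. We do not give an expansion of $m_n$. The results of \cite{BH} on the F-KPP equation suggest that it can grow like a power of $n$.

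\medskip
One would like to remove (H1) and (H2) altogether. This is possible for the minimum and for tightness, and impossible for the convergence of the point process.

\begin{theorem}\label{general}
Assume only \eqref{bc} and \eqref{nl}. Under $\P^*$, the sequences $M_n-m_n$, $\log\zeta_n$ and $\mu_n(-\infty,b]$, $b\in\R$, are tight, and
\[
\P^*(M_n-m_n+\log\zeta_n>a)\longrightarrow\exp(-e^a),\qquad a\in\R .
\]
\end{theorem}

\begin{theorem}\label{counter}
For every $p\ge2$ there is a branching random walk satisfying \eqref{bc} and \eqref{nl} for which $\mu'_n$ does not converge in law. It survives almost surely, has finite mean offspring, has displacements bounded above, and satisfies $\E\sum_{|u|=1}|V(u)|^pe^{-V(u)}<\infty$.
\end{theorem}

The proofs in \cite{Aid,Mad} compute the left tail of the extremal process from sharp ballot estimates, which are not available here. We keep their reduction to the left tail, which goes back to Lalley and Sellke \cite{LS}, but we only compare tail probabilities with each other. The main tool is a nonlinear counterpart of the ratio limit theorem of Chung and Erd\H os \cite{CE}, proved by an entropy argument.

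Under (H1), the decoration is a backward tree in the sense of Kallenberg \cite{Kal}, whose spine is built from ladder excursions as in Tanaka \cite{Tan}. Backward descriptions were given in \cite{ABBS} for branching Brownian motion, and time reversal is used in \cite{Mad2} for the global minimum. Under (H2) we use a crossing argument, in the spirit of the counting of intersections for the F-KPP equation. Theorem \ref{counter} exploits the one-big-jump mechanism found outside the boundary case by Barral, Hu and Madaule \cite{BHM}; see also \cite{CH}.

Section 2 states four propositions and deduces Theorems \ref{main} and \ref{general} from them. The propositions are proved in Sections 3 to 6. Section 7 contains the counterexample, and the Appendix three auxiliary estimates.

\section{Main steps of the proof of Theorems \ref{main} and \ref{general}}
Assumptions \eqref{bc} and \eqref{nl} are in force, except for the auxiliary processes of Section 7. Let $\F_n$ be the $\sigma$-field of the first $n$ generations and $W_n:=\sum_{|u|=n}e^{-V(u)}$. We use the following classical facts \cite{Lyo,Shi}. The many-to-one formula reads
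\[
\E\sum_{|u|=n}f(V(u_1),\dots,V(u_n))=\E\big[e^{S_n}f(S_1,\dots,S_n)\big].
\]
We have $\P(\inf_uV(u)\le-x)\le e^{-x}$. Almost surely $W_n\to0$, so $M_n\to\infty$, and $M_n/n\to0$ on survival. In particular $m_n\to\infty$ and $m_n=o(n)$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Main preliminary results}
For measurable $\phi:\R\to[0,1]$, let
\[
T\phi(x):=1-\E\prod_{|u|=1}\big(1-\phi(x+V(u))\big).
\]
Start the process from $x$, and mark each particle of generation $n$ independently, with probability $\phi$ of its position. Then $T^n\phi(x)$ is the probability that some particle is marked. The operator $T$ commutes with translations, and $T(c\phi)\ge cT\phi$ for $c\le1$. If $\phi\le\sum_i\psi_i$, then $T^n\phi\le\sum_iT^n\psi_i$. By the many-to-one formula,
\begin{equation}\label{first}
e^xT^n\phi(x)\le\sup_ye^y\phi(y).
\end{equation}

Let $\C$ be the set of nonincreasing, nonzero functions $\phi:\R\to[0,1]$ that vanish near $+\infty$. We write
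\[
I_y:=\1_{(-\infty,y]},\qquad \phi_n:=T^n\phi,\qquad g_n(x):=e^x\phi_n(x),\qquad h_n(x):=e^xF_n(x).
\]
Thus $F_n=T^nI_0$ and $h_n\le1$. For each $\phi\in\C$ there are $b,c>0$ such that
\begin{equation}\label{sandwich}
cF_n(x+b)\le\phi_n(x)\le F_n(x-b).
\end{equation}
For $\eta>0$ put
\[
\A_\eta:=\{(n,x):n\ge1/\eta,\ h_n(x)\ge e^{-\eta n}\},\qquad \G_\eta:=\{(n,x)\in\A_\eta:F_n(x)\le\eta\}.
\]
A sequence of pairs $(n,x)$ is \emph{admissible} if it eventually lies in every $\A_\eta$, that is, if $n\to\infty$ and $\log h_n(x)=o(n)$. It is a \emph{tail sequence} if also $F_n(x)\to0$.

\begin{proposition}\label{ratio}
Let $\phi\in\C$ and $\delta,L>0$. For $\eta$ small enough and $|j|\le L$:

(i) $g_{n+j}(x+a)\ge e^{-\delta}g_n(x)$ if $(n,x)\in\A_\eta$ and $0\le a\le L$;

(ii) $e^{-\delta}\le g_{n+j}(x+a)/g_n(x)\le e^{\delta}$ if $(n,x)\in\G_\eta$ and $|a|\le L$.
\end{proposition}

By (i) and the monotonicity of $F_n$, a bounded translate of an admissible sequence is admissible. Using (i) in both directions, we then get $\phi_{n+j}(x)/\phi_n(x)\to1$ along admissible sequences.

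\begin{proposition}\label{dom}
For $\delta\in(0,1)$ there are $\eta,C>0$ such that, for all $(n,x)\in\G_\eta$, $N\ge n/2$, $y\in\R$ and $\eps\in(0,1]$,
\[
T^N(\eps I_y)(x)\le C\eps^{1-\delta}e^{y+\delta|y|+\delta|N-n|}F_n(x).
\]
\end{proposition}

\begin{proposition}\label{lambda}
Let $\phi\in\C$. Under {\rm(H1)}, $\phi_n(x)/F_n(x)$ has the same limit $\Lambda(\phi)$ along all tail sequences. Under {\rm(H2)}, this holds along all tail sequences with $x\le0$.
\end{proposition}

\begin{proposition}\label{shift}
Suppose that $\E\sum_{|u|=1}e^{-\theta V(u)}<\infty$ for some $\theta\in(0,1)$, or that $\P(Z_\infty>0)>0$. Then $\zeta_n$ converges in probability to a finite variable $Z$, positive on survival. In the second case $Z$ is a constant multiple of $Z_\infty$.
\end{proposition}

\subsection{Proof of the theorems, admitting the propositions}
The sequence $(n,-m_n)$ is admissible. By Helly's theorem and Proposition \ref{ratio}(i), any subsequence has a further subsequence along which $F_{n+j}(\cdot-m_n)$ converges, for every $j\in\Z$, to the same function $U$. We call $U$ a \emph{limit profile}. It is positive, continuous and nonincreasing, with $U\le1-q$ and $U(0)=(1-q)/2$. Fatou's lemma gives $U\ge TU$. Hence both numbers $s=U(\pm\infty)$ satisfy $s\ge1-\E(1-s)^{\mathcal L(\R)}$, which rules out $0<s<1-q$. So $U(+\infty)=0$ and $U(-\infty)=1-q$. This proves that $M_n-m_n$ is tight under $\P^*$.

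We can now state the requirement on $k_n$, which is met by every sequence increasing slowly enough to infinity:
\begin{equation}\label{kn}
k_n\to\infty,\qquad k_n=o(m_n),\qquad F_{n-k_n}(y-m_n)-F_n(y-m_n)\to0\quad(y\in\Z).
\end{equation}
Let $N$ be $n-1$ or $n-k_n$. Given $\eta$, we have $(N,A-m_n)\in\G_\eta$ for some fixed $A$ and all large $n$. Proposition \ref{dom} therefore gives, for each $\delta\in(0,1)$ and large $n$,
\begin{equation}\label{exptail}
F_N(y-m_n)\le C_\delta e^{-(1-\delta)y},\qquad y\in\R .
\end{equation}

\begin{lemma}\label{poisson}
The sequence $\log\zeta_n$ is tight under $\P^*$. Let $\phi\in\C$, and suppose that $\phi_n(x)/F_n(x)\to\Lambda$ along all tail sequences (under {\rm(H2)}, those with $x\le0$ suffice). Then, in probability on survival,
\[
\E\Big[\prod_{x\in\mu_n}(1-\phi(x))\,\Big|\,\F_{k_n}\Big]\longrightarrow e^{-\Lambda}.
\]
\end{lemma}

\begin{proof}
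Put $N=n-k_n$ and $y_u=V(u)-m_n$. We claim that for fixed $a$, with errors tending to $0$ in probability,
\begin{equation}\label{sum}
\sum_{|u|=k_n}\phi_N(y_u+a)=(\Lambda e^{-a}+o(1))\zeta_n+o(1).
\end{equation}
If $h_N(y_u)<e^{-2m_n}$, then Proposition \ref{ratio}(i) gives $h_N(y_u-b)\le2e^{-2m_n}$ for fixed $b\ge0$ and large $n$. By \eqref{sandwich}, these particles contribute at most $Ce^{-m_n}W_{k_n}$ to either side. Under (H2), by \eqref{exptail}, the mean contribution of the particles with $y_u>0$ is at most
\[
Ce^{-\delta m_n}\Big(\E\sum_{|u|=1}e^{-(1-2\delta)V(u)}\Big)^{k_n},
\]
which tends to $0$ for small $\delta$. Since $M_{k_n}\to\infty$, any choice of one of the remaining particles for each $n$ gives a tail sequence $(N,y_u)$. So $\phi_N(y_u+a)/F_N(y_u)\to\Lambda e^{-a}$ uniformly over them, and \eqref{sum} follows.

The largest term in \eqref{sum} tends to $0$. The branching property thus yields
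\begin{equation}\label{cox}
\E\Big[\prod_{|u|=n}\big(1-\phi(V(u)-m_n+a)\big)\,\Big|\,\F_{k_n}\Big]-\exp(-\Lambda e^{-a}\zeta_n)\to0\quad\text{in probability}.
\end{equation}
This always applies to $\phi=I_0$, with $\Lambda=1$, so $\P(M_n>m_n-a)-\E\exp(-e^{-a}\zeta_n)\to0$. On extinction $\zeta_n$ is eventually $0$. The tightness of $M_n-m_n$ under $\P^*$ therefore gives that of $\log\zeta_n$. By monotonicity, \eqref{cox} is uniform for $a$ in compact sets, and we may take $a=\log\zeta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The Gumbel limit is Lemma \ref{poisson} for $\phi=I_0$. Given $B>0$, choose $k$ with $\eps:=F_k(B)>0$. Then $\eps I_b\le F_k(\cdot-b+B)$, and so
\[
1-\E(1-\eps)^{\#\{|u|=n:\,V(u)\le m_n+b\}}\le F_{n+k}(B-b-m_n).
\]
The upper limit of the right-hand side tends to $0$ as $B\to\infty$. Hence these counts are tight, and so is $\mu_n(-\infty,b]$.
\end{proof}

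\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Let $f\ge0$ be continuous, bounded, nonincreasing, nonzero, and zero near $+\infty$. By Lemma \ref{poisson} and Proposition \ref{lambda}, for every event $G\in\F_\infty$ contained in the survival set,
\[
\E[e^{-\mu_n(f)};G]\to e^{-\Lambda(1-e^{-f})}\,\P(G).
\]
These functions $f$ form a cone whose differences include $C_c^1(\R)$. With Theorem \ref{general}, this gives convergence to a point process $\mu_\infty$, together with the joint convergence and the independence.

By Proposition \ref{ratio}(ii), $\Lambda(\phi(\cdot+a))=e^{-a}\Lambda(\phi)$. So if $e^{-a}+e^{-b}=1$, the superposition of two independent copies of $\mu_\infty$, translated by $a$ and by $b$, has the law of $\mu_\infty$. As in \cite{Mad}, we now apply Maillard's theorem \cite[Corollary 3.2]{Mai}: a nonzero point process with this property is a Poisson process of intensity $e^xdx$, decorated by independent copies of a point process whose leftmost atom is deterministic. By Theorem \ref{general}, this atom is $0$.

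The explicit law of $\D$ under (H1) follows from \eqref{formula}. Part (ii) follows from Proposition \ref{shift} and Lemma \ref{A3}. Finally, the leftmost atom of $\mu_n$ is tight, so it converges jointly with $\mu_n$. This gives the corollary.
\end{proof}

\section{Estimates on the left tail}
\subsection{The line of the first marked particle}
Fix $\phi\in\C$. Order the children of each particle from left to right, breaking ties by their labels. When $\phi_k(y)>0$, the formula
\[
K_kf(y):=\frac1{\phi_k(y)}\,\E\sum_{|u|=1}(f\phi_{k-1})(y+V(u))\prod_{v\text{ before }u}\big(1-\phi_{k-1}(y+V(v))\big)
\]
defines a probability kernel, because the sum telescopes for $f=1$. The \emph{$\phi$-chain from $(n,x)$} is the Markov chain $Y_n=x,Y_{n-1},\dots,Y_0$ with these kernels. Note that its index decreases. It is the trajectory of the lexicographically first marked particle, given that a marked particle exists. Consequently, for $p\le k\le n$,
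\begin{gather}
\P(Y_k\in B)\le T^{n-k}(\phi_k\1_B)(x)/\phi_n(x),\label{visit}\\
\P(Y_{k-p}-Y_k\in dz\mid Y_k=y)\le\frac{g_{k-p}(y+z)}{g_k(y)}\,\P(S_p\in dz).\label{density}
\end{gather}
The second bound comes from dropping the products and using the many-to-one formula.

\begin{lemma}\label{super}
Suppose that $\psi_k=T\psi_{k-1}$ and $0<c\le1$, and put $\theta_k:=c\wedge(\psi_k/\phi_k)$. Then $\theta_k(Y_k)$ is a supermartingale as $k$ decreases.
\end{lemma}

\begin{proof}
Mark the children with probability $\phi_{k-1}$, then keep each mark with probability $\theta_{k-1}$. If the first mark is kept, then some mark is kept. Hence
\[
\psi_k\ge T(\theta_{k-1}\phi_{k-1})\ge\phi_kK_k\theta_{k-1}.
\]
We also have $c\ge K_k\theta_{k-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{ratio}}
As $\phi_n$ is monotone, it suffices to prove the corresponding limit statements for fixed $j$ and $a$. We first show that if $n\to\infty$ and $\log g_n(x)=o(n)$, then
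\begin{equation}\label{liminf}
\liminf g_{n+j}(x+a)/g_n(x)\ge1\qquad(j\in\Z,\ a\ge0).
\end{equation}

\emph{Step 1: at some time the chain is almost free.} Let $Y$ be the $\phi$-chain from $(n,x)$, and put $\Delta_l:=\log g_{l-1}(Y_{l-1})-\log g_l(Y_l)$. By \eqref{density}, $\E e^{-\Delta_l}\le1$. Since $g_0$ is bounded,
\[
\sum_{l=1}^n\E\big[\Delta_l+e^{-\Delta_l}-1\big]\le C-\log g_n(x)=o(n).
\]
The function $t+e^{-t}-1$ is convex and positive except at $0$. By averaging, there are $p_n\to\infty$ and $k=k(n)\in[n/2,n]$ such that the sum over $k-p_n<l\le k$ tends to $0$. Set
\[
G_p(z):=g_{k-p}(Y_k+z)/g_k(Y_k).
\]
Then $G_p(Y_{k-p}-Y_k)\to1$ in probability for each fixed $p$. Take $S$ independent of $Y$. By \eqref{density}, the total variation distance between the laws of $(Y_k,Y_{k-p}-Y_k)$ and $(Y_k,S_p)$ tends to $0$. In particular $G_p(S_p)\to1$ in probability.

\emph{Step 2: the inequality holds at that time.} Fix $\eps>0$. By Lemma \ref{A1}, we can choose $p>|j|$ such that $S_p$ belongs with probability at least $1-\eps$ to
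\[
B:=\{z:\P(S_{p-j}\in[z+a,z+a+\eps])>0\}.
\]
The function $e^{-z}G_{p-j}(z)$ is nonincreasing. So if $G_{p-j}(z+a)<e^{-2\eps}$, then $G_{p-j}<e^{-\eps}$ on $[z+a,z+a+\eps]$. For fixed $z\in B$, the probability of this event tends to $0$, because $G_{p-j}(S_{p-j})\to1$. Integrating in $z$ and using Step 1, we obtain
\[
\liminf\P\big(g_{k-p+j}(Y_{k-p}+a)\ge e^{-3\eps}g_{k-p}(Y_{k-p})\big)\ge1-\eps .
\]

\emph{Step 3: return to $(n,x)$.} Apply Lemma \ref{super} between the indices $n$ and $k-p$, with $\psi_l=\phi_{l+j}(\cdot+a)$ and $c=e^{-a}$. The lower limit in \eqref{liminf} is then at least $(1-\eps)e^{-3\eps}$. This proves \eqref{liminf}.

Now let $(n,x)$ be admissible. By \eqref{liminf} for $I_0$ and by \eqref{sandwich}, $\log g_n(x)=o(n)$ for every $\phi\in\C$. This proves (i).

\emph{Step 4: tail sequences.} Let $(n,x)$ be a tail sequence. By (i) and Helly's theorem, along a subsequence $g_{n+j}(x+\cdot)/g_n(x)$ converges for every $j$ to the same finite nondecreasing function $H$, with $H(0)=1$. Moreover $\phi_n(x+y)\to0$ for each $y$. In the identity $\phi_{n+1}(x+y)=T\phi_n(x+y)$, keep only finitely many children, divide by $\phi_n(x)$ and apply Fatou's lemma. Letting the number of children grow, we get
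\[
H(y)\ge\E H(y+S_1).
\]
Since $\limsup S_n=+\infty$, optional stopping at the first passage above $y'$ gives $H(y)\ge H(y')$ for all $y,y'$. Hence $H\equiv1$, which proves (ii).\qed

\subsection{Proof of Proposition \ref{dom}}
We begin with $\eps=1$. Choose $\eta$ such that Proposition \ref{ratio} holds for $I_0$, $\delta$ and $L=1$, with $2\eta$ in place of $\eta$. For $l\in\Z$, go by unit steps from $(N,x+l)$ to $(n,x+l)$, and then to $(n,x)$. Any point of this path at which $h>h_n(x)$ belongs to $\A_{2\eta}$. If the step from that point decreases the space variable, the point belongs to $\G_{2\eta}$. So $\max(h,h_n(x))$ is divided by at most $e^\delta$ at each step, and
\[
h_N(x+l)\le e^{\delta|l|+\delta|N-n|}h_n(x).
\]
As $T^NI_y(x)=F_N(x-y)$ is monotone in $y$, the case $\eps=1$ follows.

Next we find $k\in\N$ and $b>0$ with $h_k(b)\ge e^{-\delta b/2}$. Take $\eta'$ such that $h_k(x+1)\ge e^{-\delta/4}h_k(x)$ on $\A_{\eta'}$. Starting from $h_k(-m_k)=e^{-o(k)}$, we can iterate this $l=\lfloor\eta'k\rfloor$ times when $k$ is large. This gives $h_k(l-m_k)\ge e^{-\delta l/4-o(k)}$, and $b=l-m_k$ is suitable.

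The branching property gives $F_{ik}(ib)\ge F_k(b)^i\ge e^{-(1+\delta/2)ib}$. Let $i$ be the largest integer for which the last number is at least $\eps$. Then $\eps I_y\le F_{ik}(\cdot-y+ib)$, so
\[
T^N(\eps I_y)(x)\le T^{N+ik}I_{y-ib}(x).
\]
Apply the case $\eps=1$ with $\delta b/(2k+2b)$ in place of $\delta$. The terms involving $i$ produce the factor $e^{-(1-\delta/2)ib}\le C\eps^{1-\delta}$.\qed

\subsection{The ancestors of an extremal particle}
\begin{lemma}\label{high}
There is $C$ such that, for every $j\ge1$ and every tail sequence,
\[
\limsup\ T^n(F_jI_0)(x)/F_n(x)\le Cj^{-5/4}.
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{dom} with $\delta=1/10$ to the tail sequence $(n,x+y)$. This gives
\[
\limsup T^n(\eps I_{-y})(x)/F_n(x)\le C\eps^{9/10}e^{-y}.
\]
For every integer $l$ we have $F_jI_0\le I_{-l}+\sum_{y=0}^lF_j(-y-1)I_{-y}$. By Lemma \ref{A2}, the upper limit in the statement is at most $Ce^{-l}+C\sum_{y\ge0}(e^yj^{-7/5})^{9/10}e^{-y}$. Let $l\to\infty$.
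\end{proof}

\section{Proof of Proposition \ref{lambda} under (H1)}
\subsection{The tree seen from a particle}
A \emph{letter} consists of a family of children with their displacements, one distinguished child, and a realisation of the branching random walk attached to each other child. For $|u|=1$, let $\xi(u)$ be the letter obtained by distinguishing $u$ and deleting its descendants. Define a probability on letters by
\[
\Q[f]:=\E\sum_{|u|=1}e^{-V(u)}f(\xi(u)).
\]
Under $\Q$, the displacement $s(\xi)$ of the distinguished child has the law of $S_1$. Given the displacements, the attached trees are independent branching random walks.

A finite or infinite \emph{word} $\xi_1\xi_2\cdots$ describes the tree seen from a particle $o$: the letter $\xi_1$ is the family of $o$, the letter $\xi_2$ is the family of its parent, and so on. We place $o$ at time $0$ and position $0$. Its ancestor at time $-j$ is then at
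\[
\widehat S_j:=-s(\xi_1)-\dots-s(\xi_j).
\]
For $t\in\Z$, let $\cN_t$ be the point measure of the positions at time $t$ in this tree, in which $o$ has no descendants. Let $\varpi:=1/\cN_0(\{0\})$ if $\cN_0(-\infty,0)=0$, and $\varpi:=0$ otherwise. If $\omega(v)$ denotes the word of a particle $v$, the branching property gives
\[
\E\sum_{|v|=N}e^{-V(v)}f(\omega(v))=\Q^{\otimes N}[f].
\]

A word of length $t\ge0$ is a \emph{head} if $\widehat S_j\ge\widehat S_t$ for $0\le j\le t$. A word of length $\ell\ge1$ is a \emph{block} if $\widehat S_j\ge\widehat S_\ell>0$ for $1\le j\le\ell$. Let $\mathbf H$ and $\mathbf B$ be the restrictions of $\sum_\ell\Q^{\otimes\ell}$ to heads and to blocks. Read forwards in time, a block is a walk stopped at $\tau$, so $\mathbf B$ is a probability. By concatenation we define two measures on infinite words,
\[
\Pi_+:=\mathbf B^{\otimes\N},\qquad \Pi:=\mathbf H\otimes\Pi_+ .
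\]
We shall prove that $0<\Pi[\varpi]<\infty$, and that the point process $\D$ defined by
\begin{equation}\label{deco}
\E f(\D)=\Pi[\varpi f(\cN_0)]\big/\Pi[\varpi]
\end{equation}
satisfies, along every tail sequence,
\begin{equation}\label{formula}
\frac{\phi_n(x)}{F_n(x)}\longrightarrow\int_\R e^z\,\E\Big[1-\prod_{d\in\D}(1-\phi(z+d))\Big]dz .
\end{equation}
Hypothesis (H1) is used only in the next lemma.

\begin{lemma}\label{finite}
$\Pi_+$-almost surely, $\cN_t(-\infty,L]<\infty$ for all $t\ge0$ and all $L$.
\end{lemma}

\begin{proof}
Let $\beta_j$ be the sum of $e^{-\text{position}}$ over the non-distinguished children of $\xi_j$. The ends of the blocks are at positions distributed as $(H_i)$. Read forwards, the $i$th block starts from $H_i\ge H_{i-1}$, and it is independent of $H_{i-1}$. Therefore
\[
\Pi_+\Big[\sum_j1\wedge\beta_j\Big]\le\E\sum_{|u|=1}e^{-V(u)}\iint(1\wedge e^{-y-z}X_u)\,R(dy)\widehat R(dz).
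\]
With $l=\log_+X_u$, the double integral is at most $\int_0^\infty e^{-s}R(l+s)\widehat R(l+s)ds\le CR(l)\widehat R(l)$, by subadditivity. So $\sum_j\beta_j<\infty$ almost surely. Given all the families, the mean of $\cN_t(-\infty,L]$ is at most $1+e^L\sum_j\beta_j$.
\end{proof}

\subsection{Averaging over the starting point}
Fix $\phi\in\C$ and a tail sequence $(n,x)$. By Proposition \ref{ratio}, we can choose integers $A=A_n\to\infty$ so slowly that, uniformly in $|j|,|a|\le2A$,
\[
h_{n+j}(x+a)\sim h_n(x),\qquad g_{n+j}(x+a)\sim g_n(x),\qquad F_{n+j}(x+a)\to0,\qquad A=o(n).
\]
Define a measure on finite words by
\[
\Pi_n:=\frac1{A^2h_n(x)}\sum_{N=n+1}^{n+A}\Q^{\otimes N}\big(\,\cdot\ ;\ \widehat S_N\in[x,x+A)\big).
\]
Let $B_K:=\{\cN_0(-\infty,1]\le K\}$ and $\Gamma_J:=\{\widehat S_j>0\text{ for }1\le j\le J\}$.

\begin{lemma}\label{bounds}
Let $f=\1_{B_K}$, or let $f=\varpi$ and $K=1$. For $t\in\Z$, $L\in\R$ and $K',j\ge1$,
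\begin{gather}
\limsup\Pi_n[f]\le CK,\qquad \limsup\Pi_n\big[f;\ \cN_t(-\infty,L]\ge K'\big]\le CKe^L/\sqrt{K'},\label{b1}\\
\limsup\Pi_n[\varpi;\ \widehat S_j\le0]\le Cj^{-5/4}.\label{b2}
\end{gather}
Moreover, a bounded translation of the window for $(N,\widehat S_N)$ changes the measure $f\,\Pi_n$ by $o(1)$ in total variation.
\end{lemma}

\begin{proof}
Cut the window into $A^2$ cells $\{N\}\times[y,y+1)$. For a given cell, start the process from $y$. The particles $v$ that are counted lie in $(-1,0]$, their weights are at most $e^{y+1}$, and the sum of $f(\omega(v))$ over them is at most $K$. So the cell contributes to $\Pi_n[f;E]$ at most
\[
\frac{Ke^{y+1}}{A^2h_n(x)}\ \P\big(\exists\,|v|=N:\ y+V(v)\in(-1,0],\ \omega(v)\in E\big).
\]
For the three quantities in the statement, this probability is at most
\[
F_N(y),\qquad (1-e^{-1})^{-1}T^{N+t}(I_L/K')(y),\qquad T^{N-j}(F_jI_0)(y),
\]
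respectively. We conclude by the choice of $A$, by Proposition \ref{dom} applied at $(N+t,y-L)$, and by Lemma \ref{high}. A bounded translation affects $O(A)$ cells, each of mass $O(K/A^2)$.
\end{proof}

Write a word as $\omega\omega'$, where $\omega$ has a fixed length $\ell$. If $0\le f(\omega,\omega')\le\1_{\{|\widehat S_\ell(\omega)|\le L\}}\1_{B_K}(\omega')$, the last assertion of the lemma gives
\begin{equation}\label{prefix}
\Pi_n[f(\omega,\omega')]=\int\Q^{\otimes\ell}(d\omega)\,\Pi_n[f(\omega,\cdot)]+o(1).
\end{equation}

It suffices to prove \eqref{formula} along a further subsequence of any subsequence. So we may assume that $\Pi_n(\Gamma_J\cap B_K)$ converges for all integers $J,K$. Put
\[
\alpha_K:=\lim_{J\to\infty}\lim_n\Pi_n(\Gamma_J\cap B_K),\qquad \alpha:=\sup_K\alpha_K\in[0,\infty].
\]
We call a function of words \emph{local} if it takes values in $[0,1]$ and depends only on the restrictions of $\cN_0,\dots,\cN_{t_0}$ to $(-\infty,L]$, for some $t_0$ and $L$.

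\begin{lemma}\label{plus}
We have $\alpha<\infty$. If $\Phi$ is local and vanishes outside some $B_K$, then
\[
\lim_{J\to\infty}\limsup_n\big|\Pi_n[\Phi;\Gamma_J]-\alpha\Pi_+[\Phi]\big|=0 .
\]
\end{lemma}

\begin{proof}
We first show that, for every local $\Phi$ and every $J$,
\begin{equation}\label{lower}
\liminf_n\Pi_n[\Phi;\Gamma_J]\ge\alpha\,\Pi_+[\Phi].
\end{equation}
Fix $i,K,\ell_0$, and $J'\ge\max(J,\ell_0)$. Consider the words $\omega\omega'$ with the following properties:
\begin{itemize}
\item $\omega$ consists of $i$ blocks, and has length $\ell\le\ell_0$ and height $H:=\widehat S_\ell\le\ell_0$;
\item $\omega'\in\Gamma_{J'}\cap B_K$, and $\cN_{\ell+t}(\omega')$ has no atom in $(-\infty,L-H]$ for $0\le t\le t_0$.
\end{itemize}
Such a word determines $\ell$. Indeed, $\ell$ is the $i$th index $j\ge1$ such that $\widehat S_{j'}>\widehat S_j$ for all $j'\in(j,\ell_0]$. The word belongs to $\Gamma_J$, and $\Phi(\omega\omega')=\Phi(\omega)$. By \eqref{prefix}, \eqref{b1} and Fatou's lemma,
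\[
\liminf_n\Pi_n[\Phi;\Gamma_J]\ge\mathbf B^{\otimes i}\Big[\Phi\cdot\big(\alpha_K-CK(t_0+1)e^{L-H}\big)_+;\ \ell\le\ell_0,\ H\le\ell_0\Big].
\]
Let $\ell_0\to\infty$, and then $i\to\infty$. Under $\Pi_+$ the height of the first $i$ blocks tends to infinity, and by Lemma \ref{finite} their value of $\Phi$ is eventually that of the infinite word. Letting $K\to\infty$ gives \eqref{lower}.

Take $\Phi=\1_{B_K}$ with $\Pi_+(B_K)>0$. Then \eqref{lower} and \eqref{b1} show that $\alpha<\infty$. For the upper bound, apply \eqref{lower} to $\1_{B_{K'}}-\Phi$, with $K'\ge K$:
\[
\lim_J\limsup_n\Pi_n[\Phi;\Gamma_J]\le\alpha_{K'}-\alpha\Pi_+(B_{K'})+\alpha\Pi_+[\Phi].
\]
As $K'\to\infty$, we have $\Pi_+(B_{K'})\to1$ by Lemma \ref{finite}.
\end{proof}

\begin{lemma}\label{palm}
For every local $\Phi$, $\Pi_n[\varpi\Phi]\to\alpha\Pi[\varpi\Phi]$.
\end{lemma}

\begin{proof}
Let $J\ge t_1\ge1$. Let $E$ be the event that the word is $\omega\omega'$, where $\omega$ is a head of length $t\le t_1$ with $\widehat S_t\ge-L$, and $\omega'\in\Gamma_J\cap B_K$. Necessarily $t$ is the last index at which $\widehat S$ attains its minimum over $[0,t_1]$. For fixed $\omega$, the function $\omega'\mapsto(\varpi\Phi)(\omega\omega')$ is local. By \eqref{prefix}, Lemma \ref{plus} and dominated convergence, the upper and lower limits in $n$ of $\Pi_n[\varpi\Phi;E]$ both converge, as $J\to\infty$, to
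\[
\alpha\,\Pi\big[\varpi\Phi;\ t\le t_1,\ \widehat S_t\ge-L,\ \omega'\in B_K\big].
\]
Outside $E$, one of three things happens. Either $\widehat S_j\le0$ for some $j\in(t_1,t_1+J]$, or $\cN_{-t}(-\infty,-L]\ge1$ for some $t\le t_1$, or $\cN_{-t}(-\infty,1]>K$ for some $t\le t_1$. By \eqref{b1} and \eqref{b2}, for every $J$,
\[
\limsup_n\Pi_n[\varpi;E^c]\le Ct_1^{-1/4}+Ct_1(e^{-L}+K^{-1/2}).
\]
Let $J\to\infty$, then $K,L\to\infty$, and then $t_1\to\infty$.
\end{proof}

\subsection{Proof of \eqref{formula}}
The function $\Phi_z:=1-\prod_{d\in\cN_0}(1-\phi(z+d))$ is local, and $\varpi\Phi_z=0$ for large $z$. By the choice of $A$,
\[
\frac{\phi_n(x)}{F_n(x)}+o(1)=\frac1{A^2h_n(x)}\sum_{N=n+1}^{n+A}\int_x^{x+A}e^y\phi_N(y)\,dy .
\]
In the expectation that defines $\phi_N(y)$, insert the factor $\sum_{|v|=N}\varpi(\omega(v))$, which equals $1$ unless generation $N$ is empty. Then substitute $z=y+V(v)=y+M_N$. The right-hand side becomes
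\[
\int_\R e^z\,\Pi_n^{(z)}[\varpi\Phi_z]\,dz,
\]
where $\Pi_n^{(z)}$ is $\Pi_n$ with its spatial window translated by $-z$.

The part $z<-L$ is at most the same average of $e^yF_N(y+L)$, which tends to $e^{-L}$. On the remaining bounded range we use Lemmas \ref{bounds} and \ref{palm}. Hence
\[
\phi_n(x)/F_n(x)\to\alpha\int_\R e^z\,\Pi[\varpi\Phi_z]\,dz .
\]
The same computation applies to $I_0$, with the same $A$ and $\alpha$, and gives $1=\alpha\Pi[\varpi]$. This proves that $0<\Pi[\varpi]<\infty$, and \eqref{formula} follows.\qed

\section{Proof of Proposition \ref{lambda} under (H2)}
Choose $\gamma\in(0,1/4)$ with $\E e^{4\gamma|S_1|}<\infty$. We shall see that two different limits would produce two chains that can neither meet nor jump over each other, although they have to cross.

\begin{lemma}\label{stay}
Let $\phi\in\C$, and let $Y$ be the $\phi$-chain from $(n,x)$, where $(n,x)$ runs through a tail sequence. For every $\eta>0$,
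\[
\lim_{k\to\infty}\limsup_n\P(Y_k\le0)=0,\qquad
\lim_{K\to\infty}\limsup_n\P\big(\exists k\in[K,n]:(k,Y_k)\notin\G_\eta\big)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{sandwich} and Proposition \ref{ratio}, $\phi_n(x)\ge cF_n(x)$ for large $n$. Since $\phi_kI_0\le(F_kI_0)(\cdot-b)$, the first limit follows from \eqref{visit} and Lemma \ref{high}.

We next prove the second limit with $\A_\eta$ in place of $\G_\eta$. Put $\chi_k:=\phi_k\1_{\{h_k<e^{-\eta k}\}}$. By \eqref{sandwich} and Proposition \ref{ratio}(i), $e^y\chi_k(y)\le Ce^{-ck}$. We also have $g_k(y)\le C^ke^{-\gamma|y|}$ for $k\ge1$. This is trivial for $y\le0$, and is a first moment bound with exponent $1+\gamma$ for $y\ge0$. A weighted geometric mean of the two bounds gives
\begin{equation}\label{chi}
e^y\chi_k(y)\le Ce^{-c(k+|y|)} .
\end{equation}
By \eqref{visit} and \eqref{first}, the probability of leaving $\A_\eta$ at some $k>n/2$ is at most $ne^{-cn/2+o(n)}$. For $k\le n/2$, use
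\[
\chi_k\le\sum_{y\in\Z}\big(1\wedge Ce^{-y-c(k+|y|)}\big)I_y
\]
and Proposition \ref{dom} with a small $\delta$. We get $T^{n-k}\chi_k(x)\le Ce^{-ck/2}F_n(x)$, and it remains to sum \eqref{visit} over $k\ge K$.

Finally we exclude visits to $\{F_k>\eta\}$. Let $\theta_k(y):=\phi_k(y+1)/\phi_k(y)\le1$. We claim that there is $c_\eta>0$ such that
\begin{equation}\label{gain}
\liminf\theta_k(y)\ge e^{-1}+2c_\eta\quad\text{along admissible sequences with }F_k(y)>\eta .
\end{equation}
Given $\delta>0$, Proposition \ref{ratio}(i) gives $e^{-1-\delta}\phi_{k-1}\le\phi_{k-1}(\cdot+1)+\chi_{k-1}$ for large $k$, where $\chi$ is now defined with a parameter depending on $\delta$. As $e^{-y}\le1/h_k(y)=e^{o(k)}$, \eqref{chi} and \eqref{first} give $T\chi_{k-1}(y)\to0$. Therefore
\[
\phi_k(y+1)\ge T(e^{-1}\phi_{k-1})(y)-o(1).
\]
Let $\nu$ be the number of children of a particle at $y$ that are marked with probability $\phi_{k-1}$. Then
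\[
T(e^{-1}\phi_{k-1})(y)=\E\big[1-(1-e^{-1})^\nu\big]\ge e^{-1}\phi_k(y)+e^{-1}(1-e^{-1})\P(\nu\ge2).
\]
For some $a>0$, two children have displacement at most $a$ with positive probability. Also $\liminf\phi_{k-1}(y+a)\ge c\eta$. So $\liminf\P(\nu\ge2)\ge c\eta^2$, which proves \eqref{gain}.

Given $\delta>0$, choose $\eta'\le\eta$ such that on $\A_{\eta'}$ we have $\theta\ge e^{-1}-\delta$ everywhere, and $\theta\ge e^{-1}+c_\eta$ where $F>\eta$. Stop the chain when it leaves $\A_{\eta'}$, when $F_k(Y_k)>\eta$, or at index $K$. Let $p_1$ be the probability of stopping outside $\A_{\eta'}$, and $p_2$ that of stopping inside it with $F>\eta$. By Lemma \ref{super},
\[
e^{-1}+o(1)=\theta_n(x)\ge(e^{-1}-\delta)(1-p_1)+c_\eta p_2 .
\]
We already know that $\lim_K\limsup_np_1=0$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{jump}
Let $Y,Y'$ be independent chains associated with two functions of $\C$, both defined at index $n$, and put $D_k:=Y'_k-Y_k$. Let $\sigma$ be the largest $k\le n$ such that $D_k\le0$ or one of $(k,Y_k)$, $(k,Y'_k)$ is outside $\G_\eta$. There are $C_1,\eta_1>0$, depending only on the two functions, such that
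\[
\P(D_n>0,\ D_\sigma<-L)\le C_1e^{-\gamma L}\qquad(\eta\le\eta_1,\ L>0).
\]
\end{lemma}

\begin{proof}
By \eqref{density}, \eqref{sandwich} and Proposition \ref{dom}, a step from a point of $\G_\eta$ has a density at most $Ce^{\gamma|z|}$ with respect to the law of $S_1$. By Proposition \ref{ratio}(ii), this density is at most $1+o(1)$ on compact sets as $\eta\to0$. So the law of the step tends to that of $S_1$ in total variation.

The difference of two independent copies of $S_1$ is centered and non-degenerate. By Jensen's inequality there are thus $B\ge1$ and $c>0$ such that, for small $\eta$ and $k>\sigma$, the increment $\Delta=D_{k-1}-D_k$ satisfies, conditionally on the past,
\[
\E[e^{-\gamma\Delta}\wedge B]\ge1+c,\qquad \E e^{-\gamma\Delta}\le C .
\]
Until $\sigma$, the bounded process $e^{-\gamma D_k}\wedge B$ therefore has a drift of at least $ce^{-\gamma D_k}$. Hence $\E\sum_{\sigma<k\le n}e^{-\gamma D_k}\le B/c$. The conditional probability that $D_{k-1}<-L$ is at most $Ce^{-\gamma(D_k+L)}$, and we sum over $k$.
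\end{proof}

\begin{proof}[Proof of Proposition \ref{lambda} under {\rm(H2)}]
Let $\rho_k:=\phi_k/F_k$. This ratio is bounded away from $0$ and $\infty$ along tail sequences. Suppose that it has different limits along two tail sequences with $x\le0$. Translating $\phi$ multiplies both limits by a common factor of our choice. So we may assume that they are $\lambda^{-2}$ and $\lambda^2$, with $\lambda>1$. Put $p:=1-1/\lambda$.

From each point of the first sequence we run the $I_0$-chain, which we call \emph{low}. From each point of the second we run the $\phi$-chain, which we call \emph{high}. Apply Lemma \ref{super} to $1\wedge\rho$ and to $1\wedge\rho^{-1}$, and use the maximal inequality. With probability at least $p-o(1)$, a low chain satisfies $\rho_k(Y_k)\le1/\lambda$ for all $k$. The same bound holds for the probability that a high chain satisfies $\rho_k(Y_k)\ge\lambda$ for all $k$.

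Choose $L\ge1$ with $C_1e^{-\gamma L}<p^2/20$. Then choose $\eta\le\eta_1$ such that $\rho_k(z)/\rho_k(y)\in[1/\lambda,\lambda]$ whenever $(k,y)\in\G_\eta$ and $|z-y|\le L$. Call a chain \emph{faithful} if, at all its indices $k\ge K$, it lies in $\G_\eta$ and satisfies its inequality on $\rho$. By Lemma \ref{stay}, we can fix $K$ such that chains of both kinds are eventually faithful with probability at least $p/3$. A faithful low chain and a faithful high chain are more than $L$ apart at every common index $k\ge K$.

For a faithful chain, $\lfloor Y_K\rfloor$ lies in a fixed finite set, because $e^{-\eta K}\le h_K(Y_K)\le C^Ke^{-\gamma|Y_K|}$. Pass to subsequences along which the laws of $\lfloor Y_K\rfloor$, restricted to the event of faithfulness, converge to measures $\pi_{\rm low}$ and $\pi_{\rm high}$. These have disjoint supports and masses at least $p/3$. So one of the two strict orders has mass at least $p^2/18$ under $\pi_{\rm low}\otimes\pi_{\rm high}$.

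Let $Y'$ be of the kind that is on the left in this order, started from $(n',x')$. Let $Y$ be an independent chain of the other kind, started from $(n,x)$. Let $n'\to\infty$ first, and then $n\to\infty$. The lower limit of
\[
\P(Y\text{ and }Y'\text{ are faithful},\ Y'_K<Y_K)
\]
is at least $p^2/18$. On this event, either $Y'_n\le x\le0$, or $D_n>0$ and $D_\sigma<-L$. By Lemmas \ref{stay} and \ref{jump}, the upper limit is at most $p^2/20$. This is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{shift}}
For a function $\Xi$ of the branching random walk, let $\Xi(u)$ be the same function of the subtree of $u$, seen from $V(u)$. We call $\Xi$ a \emph{fixed point} if it is finite and nonnegative, and $\Xi=\sum_{|u|=1}e^{-V(u)}\Xi(u)$ almost surely. A fixed point defines a measure on the infinite lines of descent, which gives mass $e^{-V(u)}\Xi(u)$ to the lines through $u$. For $x\ge0$, let $\Xi^{[x]}$ be the mass of the lines that stay in $[-x,\infty)$.

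Positions tend to $+\infty$ along every line. Splitting a line at the first time it attains its minimum gives
\begin{equation}\label{mean}
\E\,\Xi^{[x]}=R(x)\,\E\,\Xi^{[0]}.
\end{equation}
By Lemma \ref{A3}, $Z_\infty$ is a fixed point, and $Z_\infty^{[x]}$ is the limit of the martingale
\begin{equation}\label{Dx}
D^x_k:=\sum_{|u|=k}R(x+V(u))e^{-V(u)}\1_{\{\min_{j\le k}V(u_j)\ge-x\}} .
\end{equation}

\begin{lemma}\label{unique}
Suppose that $\P(Z_\infty>0)>0$. Then every fixed point is a constant multiple of $Z_\infty$, and $\sum_kW_k=\infty$ almost surely on survival.
\end{lemma}

\begin{proof}
By \eqref{mean} and Fatou's lemma, $0<\E Z_\infty^{[0]}\le1$. Let $\mathcal R_i$ be the set of particles $u$ whose trajectory stays nonnegative and for which exactly $i$ indices $j\in[1,|u|]$ satisfy $V(u_j)=\min_{j\le l\le|u|}V(u_l)$. A line that stays nonnegative contains exactly one $u\in\mathcal R_i$ after which it stays in $[V(u),\infty)$. So, for a fixed point $\Xi$,
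\begin{equation}\label{Ri}
\Xi^{[0]}=\sum_{u\in\mathcal R_i}e^{-V(u)}\Xi^{[0]}(u).
\end{equation}
The variable $\Xi_u:=\Xi-e^{-V(u)}\Xi(u)$ does not depend on the subtree of $u$. Put
\[
\nu_i:=\E\sum_{u\in\mathcal R_i}e^{-V(u)}\1_{\{\Xi_u\le K,\ V(u)\ge L\}},
\]
with $K$ so large that $c:=\E[Z^{[0]}_\infty;\Xi\le K]>0$. By \eqref{Ri} for $Z_\infty$,
\[
\nu_i\ge\nu_i\,\E Z_\infty^{[0]}\ge\E\Big[Z_\infty^{[0]};\ \Xi\le K,\ \inf_{|u|\ge i}V(u)\ge L\Big]\xrightarrow[i\to\infty]{}c .
\]
By \eqref{Ri} for $\Xi$,
\[
K+1\ge\E[\Xi^{[0]};\ \Xi\le K+1]\ge\nu_i\,\E[\Xi^{[0]};\ \Xi\le e^L].
\]
Letting $i\to\infty$ and then $L\to\infty$ shows that $a:=\E\,\Xi^{[0]}$ is finite. By \eqref{mean}, $\E[\Xi^{[x]}\mid\F_k]=aD^x_k$. Hence $\Xi^{[x]}=aZ_\infty^{[x]}$ for every $x$, and $\Xi=aZ_\infty$.

The event $\{\sum_kW_k<\infty\}$ is inherited by subtrees, so its probability is $q$ or $1$. Suppose it is $1$. Take $\Xi=\sum_ue^{-V(u)}$, and let $\Xi^{[0]}$ be the same sum over the particles whose trajectory stays nonnegative. Then \eqref{Ri} holds with $\ge$, which is all that was used for $\Xi$ to prove $\E\,\Xi^{[0]}<\infty$. But $\E\,\Xi^{[0]}=\E\tau=\infty$, because $S$ is centered.
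\end{proof}

\begin{proof}[Proof of Proposition \ref{shift}]
\emph{Step 1: every limit profile satisfies $U=TU$.} We work along the corresponding subsequence. Choose $A_n\to\infty$ so slowly that, for rational $y$, in probability,
\[
\prod_{|u|=1,\,V(u)\le A_n}\big(1-F_{n-1}(y+V(u)-m_n)\big)\to P(y):=\prod_{|u|=1}\big(1-U(y+V(u))\big).
\]
Let $J_n(y)$ be the sum of $F_{n-1}(y+V(u)-m_n)$ over the other children. The proof of \eqref{sum} gives $J_n(y)=(e^{-y}+o(1))J_n(0)+o(1)$. Hence, for rational $y$,
\[
U(y)-TU(y)=\lim_n\E\big[P(y)\big(1-\exp(-e^{-y}J_n(0))\big)\big].
\]
If $J_n(0)\to0$ in probability, then $U=TU$ on the rationals, and everywhere since $U$ is continuous and $TU$ is monotone. By \eqref{exptail}, this is the case under the first hypothesis of the proposition.

Otherwise, since $P(y)\to1$ as $y\to\infty$, we get $U(y)-TU(y)\ge ce^{-y}$ for all large $y$. The bounded submartingale $P_k:=\prod_{|u|=k}(1-U(V(u)))$ then satisfies
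\[
\E[P_{k+1}\mid\F_k]-P_k\ge cP_kW_k
\]
as soon as $M_k$ is large. Its compensator is finite, so $\sum_kP_kW_k<\infty$. Under the second hypothesis, Lemma \ref{unique} gives $P_k\to0$ on survival. Thus $1-U(0)\le q$, which is false.

\emph{Step 2: the limit profile is unique.} Now $\prod_{|u|=k}(1-U(y+V(u)))$ is a bounded martingale. By Proposition \ref{ratio}(ii), $U(y+z)/U(z)\to e^{-y}$ as $z\to\infty$. So the limit of this martingale is $\exp(-e^{-y}Z)$, where $Z:=\lim_k\sum_{|u|=k}U(V(u))$, and
\[
1-U(y)=\E\exp(-e^{-y}Z).
\]
The values of $U(\pm\infty)$ show that $Z$ is finite, and positive on survival. Fatou's lemma gives $Z\ge\sum_{|u|=1}e^{-V(u)}Z(u)$, and both sides have the same Laplace transform. So $Z$ is a fixed point.

Under the second hypothesis, $Z$ is a multiple of $Z_\infty$ by Lemma \ref{unique}. Under the first, we use \cite[Theorem 3.1]{ABM}: in the boundary case, if $\E\sum_{|u|=1}e^{-\theta V(u)}<\infty$ for some $\theta\in[0,1)$, then the law of a nonzero, finite, nonnegative fixed point is unique up to scale. In both cases the scale is determined by $U(0)=(1-q)/2$. So $U$ and $Z$ do not depend on the subsequence.

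\emph{Step 3.} For fixed $k$ and $y$,
\[
\limsup_n\P(M_n>m_n-y\mid\F_k)\le\prod_{|u|=k}\big(1-U(y+V(u))\big)=\E[\exp(-e^{-y}Z)\mid\F_k].
\]
The expectations converge, so these conditional probabilities converge in $L^1$. By \eqref{cox}, $\exp(-e^{-y}\zeta_n)\to\exp(-e^{-y}Z)$ weakly in $L^2$. Taking $e^{-y}=1$ and $e^{-y}=2$, we see that $e^{-\zeta_n}\to e^{-Z}$ weakly with convergence of the norms, hence strongly.
\end{proof}

\section{Proof of Theorem \ref{counter}}
Let $f(z):=z^{-p-2}$ and $\kappa_i:=2^{-i-1}$. Let $(r_i)_{i\ge1}$ take each positive integer value infinitely often. We shall choose $2=z_0<z_1<\cdots$ and integers $\nu_1<\nu_2<\cdots$, both tending to infinity. Put $r(z):=r_i$ on $(z_{i-1},z_i]$. The point process $\mathcal L$ is the superposition of the following independent parts.
\begin{itemize}
\item \emph{Jumps.} Each atom $z$ of a Poisson process of intensity $e^{-z}f(z)r(z)^{-1}dz$ on $(2,\infty)$ gives a family of $r(z)$ children at $-z$.
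\item \emph{Bursts.} For each $i\ge1$, with probability $\kappa_ie^{-2}/\nu_i$, there are $\nu_i$ children at $-2$.
\item There are $1+\mathrm{Poisson}(b-1)$ children at $a$.
\end{itemize}
Here $s:=\frac12+\int_2^\infty f<1$, $a:=(1+\int_2^\infty zf(z)dz)/(1-s)$ and $b:=(1-s)e^a\ge1+s$. With these values, \eqref{bc}, \eqref{nl} and the properties in the last sentence of the theorem hold for any choice of the $z_i$ and $\nu_i$.

\emph{Stage $i$} is the process obtained by deleting the bursts of index larger than $i$ and setting $r=r_i$ on all of $(z_{i-1},\infty)$. It depends only on $z_1,\dots,z_{i-1}$ and $\nu_1,\dots,\nu_i$. Its reproduction law is within total variation distance
\begin{equation}\label{tv}
1/\nu_{i+1}+2e^{-z_i}
\end{equation}
of that of stage $i+1$, and of that of the final process.

Since $\sum_{j>i}\kappa_j=\kappa_i$, stage $i$ satisfies $\E W_1=1-\kappa_i$ and $\E\sum_{|u|=1}V(u)e^{-V(u)}=2\kappa_i$. We normalise it by adding $\log(1-\kappa_i)$ to all displacements, which does not affect $\mu'_n$. Then $\E W_1=1$, and the associated walk $S$ has finite variance and drift
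\[
\delta_i=\frac{2\kappa_i}{1-\kappa_i}+\log(1-\kappa_i)>0 .
\]
The law of $S_1$ depends only on $i$. On $(-\infty,-3)$ it has a density comparable to $|z|^{-p-2}$, uniformly in $i$. For the normalised stage $i$, put $\Sigma_i:=\sum_{j\ge0}\E e^{-M_j}$. The many-to-one formula gives
\begin{equation}\label{ui}
\E e^{-M_j}\le e^{-\delta_ij/2}+\P(S_j\le\delta_ij/2),\qquad \E[e^{-M_j};M_j<-y]\le\P(S_j<-y).
\end{equation}
The first bound is summable by the Hsu--Robbins theorem, so $1\le\Sigma_i<\infty$.

Let $\mathcal E_r$ be the set of point measures whose restriction to $(-1,1)$ is $r$ times the Dirac mass at $0$.

\begin{lemma}\label{fresh}
There is $c_0>0$, depending only on $p$, such that in stage $i$
\[
\liminf_n\P(\mu_n'\in\mathcal E_{r_i})\ge\frac{c_0}{r_i\Sigma_i}.
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and put $\varphi_n:=(\delta n)^{-p-2}$. We first show that, for large $n$ and all $x\le\delta n/2$,
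\begin{equation}\label{up}
\P(M_n\le x)\le C_0\Sigma\,e^x\varphi_n ,
\end{equation}
where $C_0$ depends only on $p$. Let $K=3(p+3)$, and call a step \emph{large} if it is less than $-\delta n/K$.

The Fuk--Nagaev inequality \cite{Pet} concerns $n$ i.i.d.\ centered variables of variance $\sigma^2$. It bounds by $(en\sigma^2/(ty))^{t/y}$ the probability that all of them are at most $y$ while their sum is at least $t$. So the trajectories without a large step contribute at most
\[
e^x\,\P(S_n\le\delta n/2,\ \text{no large step})=e^xO(n^{-K/3})=e^xo(\varphi_n).
\]
For the other trajectories, take a first moment over the particles that have just made a large step. Their contribution is at most
\[
\sum_{t=1}^nC\varphi_n\int_\R e^y\,\P(M_{n-t}\le x-y)\,dy\le C\varphi_ne^x\Sigma .
\]
This proves \eqref{up}.

We have $\delta>0$ and $\E[W_1\log_+W_1]<\infty$. By Biggins' martingale convergence theorem \cite{Lyo}, $W_n\to W_\infty>0$ almost surely. Fix $k$ with $\P(W_\infty>\frac34W_k)\ge\frac9{10}$, and define the $\F_k$-measurable level $x=x_n=O(\log n)$ by
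\[
e^x\varphi_nW_k=(10eC_0\Sigma)^{-1}.
\]
Generation $k$ is finite, so \eqref{up} gives $\limsup_n\P(M_n\le x+1)\le1/10$.

Consider the jump families of generation $n$ that land in $[x-1,x]$ and whose parent is within $\delta n/4$ of $\delta n$. For large $n$ they all have size $r$. Given $\F_{n-1}$, their number is Poisson, and they are independent of the rest of generation $n$. By the law of large numbers for $S$, the other parents contribute $o(1)$ to $W_{n-1}$ in $L^1$. So the Poisson parameter $\lambda_n$ satisfies
\[
\lambda_n\ge cr^{-1}e^x\varphi_n(W_\infty-o(1)),
\]
where $c$ depends only on $p$. Given $\F_{n-1}$, the probability that there is exactly one such family, and no other particle in $(-\infty,x+1]$, equals $\lambda_n\P(M_n>x+1\mid\F_{n-1})$. For large $n$ this event implies $\mu'_n\in\mathcal E_r$. Finally, with probability at least $\frac8{10}-o(1)$, we have both $M_n>x+1$ and $\lambda_n\ge c/(20eC_0r\Sigma)$.
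\end{proof}

We now choose the parameters. Take $\nu_1=1$ and put $c_1:=c_0/(\Sigma_1+1)$. Suppose that stage $i$ has been built, with $\Sigma_i\le\Sigma_1+1-2^{1-i}$. By Lemma \ref{fresh}, there is $n_i\ge i$ such that $\P(\mu'_{n_i}\in\mathcal E_{r_i})\ge c_1/(2r_i)$ in stage $i$. The first $n_i$ generations are finite. So by \eqref{tv}, if $z_i$ and $\nu_{i+1}$ are large enough, the final process satisfies
\begin{equation}\label{final}
\P(\mu'_{n_i}\in\mathcal E_{r_i})\ge\frac{c_1}{4r_i},
\end{equation}
whatever the later choices.

As $z_i,\nu_{i+1}\to\infty$, the normalised minimum $M_j$ of stage $i+1$ converges in law to that of stage $i$ plus the nonnegative constant $j\log\frac{1-\kappa_{i+1}}{1-\kappa_i}$. The bounds \eqref{ui} do not depend on $z_i$ and $\nu_{i+1}$, so $\limsup\Sigma_{i+1}\le\Sigma_i$. We may therefore also require $\Sigma_{i+1}\le\Sigma_i+2^{-i}$, which completes the induction.

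Suppose that $\mu_n'$ converges in law to some $\mu'$. The sets $\mathcal E_r$ are vaguely closed, so \eqref{final} gives $\P(\mu'\in\mathcal E_r)\ge c_1/(4r)$ for every $r\ge1$. This is impossible, because these sets are disjoint.\qed

\appendix
\section{Auxiliary estimates}
\begin{lemma}\label{A1}
For each $\eps>0$ there is $\delta>0$ such that, for large $p$, $\P(S_p\in[z,z+\eps])>0$ whenever $|z|\le\delta p$. In particular, for fixed $j$ and $a$, the set $\{z:\P(S_{p-j}\in[z+a,z+a+\eps])>0\}$ contains $S_p$ with probability tending to $1$.
\end{lemma}

\begin{proof}
By \eqref{nl}, the differences of points of the support of $S_1$ generate a dense subgroup of $\R$. So for some $p_0$, the support of $S_{p_0}$ contains points $s,s'$ with $0<s'-s<\eps/2$. Let $a_-<0<a_+$ belong to the support of $S_1$, and fix $m$ with $m(s'-s)\ge a_+-a_-$. For $p=mp_0+r$, the support of $S_p$ contains all the points
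\[
ms+i(s'-s)+la_++(r-l)a_-,\qquad 0\le i\le m,\quad 0\le l\le r.
\]
These leave no gap of length $\eps/2$ in $[ms+ra_-,ms+ra_+]$. The second assertion follows from the law of large numbers.
\end{proof}

\begin{lemma}\label{A2}
For $j\ge1$ and $y\ge0$, $\P(M_j\le y)\le Ce^yj^{-7/5}$.
\end{lemma}

\begin{proof}
We may assume that $j$ is large and $y\le l:=2\log j$. Then
\[
\P(M_j\le y)\le e^{-l}+e^y\,\P\Big(\min_{i\le j}S_i\ge-l,\ S_j\le l\Big).
\]
Let $k=\lfloor j/3\rfloor$. Condition on the first $k$ and the last $k$ steps, and reverse the latter. The Kolmogorov--Rogozin inequality \cite{Pet} states that $\sup_z\P(S_k\in[z,z+1])\le Ck^{-1/2}$. So the last probability is at most
\[
Clj^{-1/2}\,\P\Big(\min_{i\le k}S_i\ge-2l\Big)\,\P\Big(\max_{i\le k}S_i\le2l\Big).
\]
Let $\tau':=\inf\{i\ge1:S_i\ge0\}$, and let $r=\lceil C\log j\rceil$ with $C$ large. By Chernoff's bound, the $r$th ladder height in either direction exceeds $2l$ in absolute value, except with probability $j^{-2}$. The two probabilities above are therefore at most $j^{-2}+r\P(\tau>k/r)$ and $j^{-2}+r\P(\tau'>k/r)$.

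Splitting a walk of length $n$ at its first minimum gives $\sum_{i=0}^n\P(\tau'>i)\P(\tau>n-i)=1$. Hence $\P(\tau>t)\P(\tau'>t)\le1/t$. Altogether, $\P(M_j\le y)\le Ce^y(\log j)^4j^{-3/2}$.
\end{proof}

The last lemma follows the arguments of \cite{BK,Aid,BM}. We include it to make clear that no variance is needed.

\begin{lemma}\label{A3}
The limit $Z_\infty$ exists and is a fixed point in the sense of Section 6, and $Z_\infty^{[x]}=\lim_kD^x_k$. If the last two conditions in \eqref{classical} hold, then $\P(Z_\infty>0)>0$.
\end{lemma}

\begin{proof}
The function $R$ is harmonic for $S$ killed on entering $(-\infty,0)$ \cite{Tan}. So \eqref{Dx} is a nonnegative martingale, with a finite limit $D^x_\infty$. We have $M_k\to\infty$, and $R(x+y)/R(y)\to1$ as $y\to\infty$. Hence $Z_\infty$ exists and equals $D^x_\infty$ on $\{\inf_uV(u)\ge-x\}$, and these events exhaust the space.

Decompose $D^x_n$ over generation $k$ and let $n\to\infty$. Doob's inequality, conditionally on $\F_k$, controls the tail of the sum, and we get
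\[
D^x_\infty=\sum_{|u|=k}e^{-V(u)}D_\infty^{x+V(u)}(u)\,\1_{\{\min_{j\le k}V(u_j)\ge-x\}} .
\]
Taking $x$ large shows that $Z_\infty$ is a fixed point. Taking $k$ large shows that $Z_\infty^{[x]}=D^x_\infty$.

Put $X(z):=\sum_{|u|=1}R(z+V(u))e^{-V(u)}$. The walk conditioned to stay nonnegative has Green measure $R(z)\widehat R(dz)$. So the criterion of Biggins and Kyprianou \cite[Theorem 2.1(i)]{BK} gives $\E D^0_\infty=1$ as soon as
\[
\int\E\big[X(z)\,(1\wedge e^{-z}X(z))\big]\,\widehat R(dz)<\infty .
\]
Now $X(z)\le C(1+z)X+C\widetilde X$, and $\widehat R$ has bounded mass on unit intervals. The integral is therefore at most $C\,\E[X(1+\log_+^2X)+\widetilde X(1+\log_+\widetilde X)]$.
\end{proof}

\end{document}
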